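\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}_N}
\newcommand{\df}{\mathfrak{d}_f}

\title{\bf A short proof of the necessary conditions for exponential synchronization of nonlinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrieu, Jayawardhana and Tarbouriech proved that identical control-affine agents can be exponentially synchronized only if each agent is infinitesimally stabilizable and admits a Control Matrix Function. We give a short self-contained proof of this theorem, under weaker assumptions. One agent is perturbed, and the response of its difference with a second agent is integrated over a finite time window. The inverse of the resulting Gramian is the Control Matrix Function, and a cross Gramian provides the stabilizing feedback. A local converse is also given.
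\end{abstract}

\section{Introduction}

Synchronizing a network means driving its agents to a common trajectory with feedback laws that use only the states of neighbors. The problem arises in the coordination of vehicles, oscillators and power converters. For identical linear agents, its solvability is governed by stabilizability properties of a single agent (see, for example, \cite{SS}).

A nonlinear version of this principle is due to Andrieu, Jayawardhana and Tarbouriech \cite[Theorem~1]{AJT}. They show that local exponential synchronization over a fixed graph forces two properties of the individual agent: infinitesimal stabilizability (\textsf{IS}) and the existence of a Control Matrix Function (\textsf{CMF}). Earlier versions, with restrictions on the network or on the control law, appear in \cite{AJP13,AJP}. Later works such as \cite{GZAAC,CAA} assume a metric inequality of this kind and seek global synchronization.

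The proof in \cite{AJT} has three stages. Stability is first transferred to the transverse linearization by \cite[Proposition~1]{AJP}, which compares linear solutions with successive pieces of nonlinear ones and uses bounds on second derivatives. The converse Lyapunov result \cite[Proposition~2]{AJP} then supplies a matrix function of size $(N-1)n$, for $N$ agents of dimension $n$. Finally, a Schur complement of this function is bounded, differentiated, and shown to satisfy the required inequality.

In this note we write down the inverse of the Control Matrix Function directly, as an $n\times n$ integral over a finite interval, and differentiate it once. None of the three stages is needed. The only tools are the variational equation of a $C^1$ flow \cite[Chapter~V]{Hartman}, Gr\"onwall's inequality and the Leibniz rule.

Several ingredients are known. Looking at the difference between two agents comes from \cite{AJT}. Differentiating a trajectory estimate with respect to the initial state is standard in contraction analysis (see, e.g., \cite{KB}). Finite windows are used in the classical converse theorem \cite[Theorem~4.14]{Khalil} and in Kleinman's stabilization method \cite{Kleinman}. The dual metric $W=P^{-1}$ and gains of the form $RW^{-1}$ are used by Manchester and Slotine \cite{MS}. Obtaining a static gain from a cross covariance is a device of covariance control \cite{CGP}, \cite[Proposition~3]{LT}. Our contribution is the construction that combines them and bypasses the stability analysis of the linearized network.

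Section~\ref{sec:problem} recalls the problem. Section~\ref{sec:nec} contains the main theorem and its complete proof. Section~\ref{sec:suf}, on which that proof does not depend, deals with the local converse. The global and backstepping results of \cite{AJT} are not revisited.

\smallskip
\noindent{\bf Notation.} We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $I$ for an identity matrix, and $\one\otimes z$ for $(z,\dots,z)$. For a $C^1$ vector field $f$ on $\R^n$, let $Z(z,t)$ be its flow and $A(z)=\frac{\partial f}{\partial z}(z)$. For a matrix function $P$ we set
\[
\df P(z)=\frac{d}{dt}\Big|_{t=0}P(Z(z,t)),\quad
L_fP=\df P+PA+A^\top P,
\]
whenever this derivative exists.

\section{Problem definition}\label{sec:problem}

\subsection{Agents and communication graph}

The network consists of $N\ge2$ agents
\begin{equation}\label{eq:sys}
\dot x_i=f(x_i)+g(x_i)u_i,\qquad x_i\in\R^n,\quad u_i\in\R^p .
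\end{equation}
They communicate over a connected undirected graph $\mathcal G$ with Laplacian $L=(L_{ij})$. We write $x=(x_1,\dots,x_N)$, and $|x|_\D$ is the Euclidean distance from $x$ to the synchronization manifold
\[
\D=\{\one\otimes z:\ z\in\R^n\}.
\]

\subsection{The synchronization problem}

\begin{definition}[\cite{AJT}]\label{def:sync}
A control law $u_i=\phi_i(x)$, $i=1,\dots,N$, solves the \emph{local uniform exponential synchronization} problem if:
\begin{enumerate}
\item $\phi_i$ does not depend on $x_j$ when $j\ne i$ is not a neighbor of $i$;
\item $\phi=(\phi_1,\dots,\phi_N)$ vanishes on $\D$;
\item for some $r,k,\lambda>0$, the closed-loop flow $X=(X_1,\dots,X_N)$ satisfies
\begin{equation}\label{eq:sync}
|X(x,t)|_\D\le ke^{-\lambda t}|x|_\D
\end{equation}
whenever $|x|_\D<r$, $t\ge0$ and $X(x,t)$ is defined.
\end{enumerate}
\end{definition}

\section{Necessary conditions}\label{sec:nec}

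\subsection{The two single-agent properties}

The following properties, taken from \cite{AJT}, involve only the pair $(f,g)$.

\smallskip
\noindent\textsf{IS} ({\bf Infinitesimal stabilizability}). There is a function $h:\R^n\to\R^{p\times n}$ such that the solutions of
\begin{equation}\label{eq:lin}
\dot{\tilde z}=\big(A(z)+g(z)h(z)\big)\tilde z,\qquad \dot z=f(z)
\end{equation}
satisfy $|\tilde z(t)|\le\tilde ke^{-\tilde\lambda t}|\tilde z(0)|$ for $t\ge0$, with constants $\tilde k,\tilde\lambda>0$ independent of the initial condition.

\smallskip
\noindent\textsf{CMF} ({\bf Control Matrix Function}). For each positive definite $Q$, there are a continuous symmetric matrix function $P$, having a derivative along $f$, and constants $\underline p,\overline p>0$ such that
\begin{equation}\label{eq:bounds}
\underline p\,I\le P(z)\le\overline p\,I\qquad\forall z\in\R^n,
\end{equation}
and, for all $z$ and $v$ in $\R^n$,
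\[
v^\top P(z)g(z)=0\ \Longrightarrow\ v^\top L_fP(z)v\le-v^\top Qv .
\]

\subsection{Necessity of \textsf{IS} and \textsf{CMF}}

Let $K_i(z)=\frac{\partial\phi_i}{\partial x}(\one\otimes z)\in\R^{p\times Nn}$, and let $K$ be the matrix with block rows $K_1,\dots,K_N$.

\begin{theorem}\label{thm:main}
Let $f$, $g$ and $\phi$ be $C^1$, with $A$, $g$ and $K$ bounded on $\R^n$. If $\phi$ solves the local uniform exponential synchronization problem for \eqref{eq:sys}, then \textsf{IS} and \textsf{CMF} hold.

More precisely, there are a bounded continuous $h$, a continuous symmetric $P$ satisfying \eqref{eq:bounds}, and $q>0$ such that
\begin{equation}\label{eq:key}
L_fP+Pgh+h^\top g^\top P\le-qI\quad\text{on }\R^n .
\end{equation}
\end{theorem}

This contains \cite[Theorem~1]{AJT}, where $g$ is bounded, $f$, $g$ and $\phi$ have bounded first and second derivatives, and the closed loop is complete.

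\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\emph{Step 1: perturb one agent.}
Since $A$ is bounded, $Z(z,t)$ exists for all real $t$. Since $\phi=0$ on $\D$, we have $X(\one\otimes z,t)=\one\otimes Z(z,t)$. For fixed $(z,t)$, the map $X(\cdot,t)$ is therefore defined and $C^1$ near $\one\otimes z$. Let
\[
J(z,t)=\frac{\partial X}{\partial x_1}(\one\otimes z,t),
\]
with $n\times n$ blocks $J_1,\dots,J_N$. In the variational equation, the derivatives of $g$ are multiplied by $\phi_i=0$. Hence, with $Z=Z(z,t)$,
\begin{equation}\label{eq:var}
\partial_tJ_i=A(Z)J_i+g(Z)K_i(Z)J .
\end{equation}
Set $Y=J_1-J_2$ and $H=\big(K_1(Z)-K_2(Z)\big)J$. Then
\begin{equation}\label{eq:Y}
\partial_tY=A(Z)Y+g(Z)H,\qquad Y(z,0)=I .
\end{equation}
The functions $Y$ and $H$ are continuous in $(z,t)$. As \eqref{eq:var} has bounded coefficients, Gr\"onwall's inequality shows that they are bounded on $\R^n\times[0,T]$ for each $T$.

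For $x=(z+v,z,\dots,z)$ we have $|x|_\D\le|v|$. So, for fixed $t\ge0$ and small $v$, \eqref{eq:sync} gives
\[
|X_1(x,t)-X_2(x,t)|\le2|X(x,t)|_\D\le2ke^{-\lambda t}|v| .
\]
Differentiating $X_1-X_2$ at $v=0$, we get $|Y(z,t)|\le2ke^{-\lambda t}$. We can thus fix $T>0$ such that
\begin{equation}\label{eq:half}
|Y(z,T)|\le\tfrac12\qquad\forall z\in\R^n .
\end{equation}

\emph{Step 2: integrate over a window.}
Choose $\varepsilon>0$ with $\varepsilon|A|\le\frac18$ on $\R^n$, and define
\begin{align}
W(z)&=\varepsilon I+\int_0^T(YY^\top)\big(Z(z,-s),s\big)\,ds,\label{eq:W}\\
R(z)&=\int_0^T(HY^\top)\big(Z(z,-s),s\big)\,ds .\nonumber
\end{align}
Both functions are continuous and bounded, and $W\ge\varepsilon I$. The substitution $\tau=t-s$ gives
\[
W(Z(z,t))=\varepsilon I+\int_{t-T}^{t}(YY^\top)\big(Z(z,\tau),t-\tau\big)\,d\tau .
\]
Here $t$ occurs only in the limits and in the time argument of $Y$, so the Leibniz rule applies. We differentiate at $t=0$ and use \eqref{eq:Y}. Because $Z(Z(z,\tau),-\tau)=z$, the coefficients in \eqref{eq:Y} equal $A(z)$ and $g(z)$ for every $\tau$, and they come out of the integral. With $Y_T=Y(Z(z,-T),T)$, the result is
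\begin{multline*}
\df W=I-Y_TY_T^\top+A(W-\varepsilon I)+(W-\varepsilon I)A^\top\\
+gR+R^\top g^\top .
\end{multline*}
Now $Y_TY_T^\top\le\frac14I$ by \eqref{eq:half}, and $\varepsilon(A+A^\top)\le\frac14I$. Therefore
\begin{equation}\label{eq:dual}
\df W-AW-WA^\top-gR-R^\top g^\top\ge\tfrac12I .
\end{equation}

\emph{Step 3: invert.}
Let $P=W^{-1}$ and $h=RP$. They are continuous, $P$ satisfies \eqref{eq:bounds}, and $h$ is bounded. Multiply \eqref{eq:dual} by $P$ on both sides. Since $\df P=-P(\df W)P$, we obtain
\[
L_fP+Pgh+h^\top g^\top P\le-\tfrac12P^2\le-\tfrac12\underline p^2I,
\]
which is \eqref{eq:key} with $q=\underline p^2/2$.

Along \eqref{eq:lin}, inequality \eqref{eq:key} yields
\[
\frac{d}{dt}\big(\tilde z^\top P(z)\tilde z\big)\le-q|\tilde z|^2\le-\frac{q}{\overline p}\,\tilde z^\top P(z)\tilde z .
\]
Together with \eqref{eq:bounds}, this proves \textsf{IS}. If $v^\top Pg=0$, then \eqref{eq:key} gives $v^\top(L_fP)v\le-q|v|^2$. Hence \textsf{CMF} holds, for a given $Q$, with the matrix function $(|Q|/q)P$.
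\end{proof}

\begin{remark}
The input $H$ in \eqref{eq:Y} depends on the whole network, so it need not be a feedback of $Y$. However, $W$ and $R$ depend only on the current point $z$, and this makes $h=RW^{-1}$ a static gain. The finite window removes all convergence questions, and the term $\varepsilon I$ makes the lower bound on $W$ immediate.
\end{remark}

\section{Sufficient condition}\label{sec:suf}

In this section $f$ and $g$ are $C^2$ with bounded first and second derivatives, and $g$ is bounded. We call $P$ \emph{admissible} if it is symmetric, satisfies \eqref{eq:bounds}, and is $C^1$ with a bounded derivative. The smallest positive eigenvalue of $L$ is denoted by $\mu$.

\subsection{Local synchronizing control laws}

The next result follows from a standard Lyapunov computation. Case (b) is \cite[Theorem~2]{AJT}. Case (a) uses the differential gain of \cite{MS} and needs no integrability condition.

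\begin{theorem}\label{thm:suf}
Let $P$ be admissible, and define $S$ and $\phi$ in one of the following ways.
\begin{enumerate}
\item[(a)] $S=Pgg^\top P$ and
\[
\phi_i(x)=-\ell\,g(x_i)^\top P(x_i)\textstyle\sum_jL_{ij}x_j .
\]
\item[(b)] $S=\nabla U\,\nabla U^\top$ and
\[
\phi_i(x)=-\ell\,\alpha(x_i)\textstyle\sum_jL_{ij}U(x_j),
\]
where $U:\R^n\to\R$ is $C^2$ with bounded first and second derivatives, $\alpha:\R^n\to\R^p$ is $C^1$, and $\nabla U=Pg\alpha$.
\end{enumerate}
Assume that, for some $\rho>0$ and some positive definite $Q$,
\begin{equation}\label{eq:ric}
L_fP-\rho S\le-Q\quad\text{on }\R^n .
\end{equation}
Then $\phi$ solves the local uniform exponential synchronization problem for every $\ell\ge\rho/(2\mu)$.
\end{theorem}

\begin{proof}
Conditions 1) and 2) of Definition~\ref{def:sync} follow from the sparsity of $L$ and from $L\one=0$. Let $m=\frac1N\sum_ix_i$ and $e_i=x_i-m$, so that $\sum_ie_i=0$ and $|e|=|x|_\D$. All remainders below are uniform in $m$ for $|e|\le1$.

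The function $gg^\top P$ in case (a), and the function $g\alpha=P^{-1}\nabla U$ in case (b), are bounded and Lipschitz. Using $L\one=0$ and Taylor's formula, we get in both cases
\begin{multline*}
\dot x_i=f(m)+A(m)e_i\\
-\ell P(m)^{-1}S(m)\textstyle\sum_jL_{ij}e_j+O(|e|^2).
\end{multline*}
Averaging over $i$ gives $\dot m=f(m)+O(|e|^2)$. Hence $V=\sum_ie_i^\top P(m)e_i$ satisfies
\[
\dot V=\textstyle\sum_ie_i^\top L_fP(m)e_i-2\ell\,e^\top\big(L\otimes S(m)\big)e+O(|e|^3).
\]
The vectors $S(m)^{1/2}e_i$ sum to zero, so
\[
e^\top\big(L\otimes S(m)\big)e\ge\mu\textstyle\sum_ie_i^\top S(m)e_i .
\]
By \eqref{eq:ric}, $\dot V\le-\sum_ie_i^\top Qe_i+O(|e|^3)$. Thus there are $\delta,\lambda>0$ such that $\dot V\le-2\lambda V$ whenever $|e|\le\delta$. The set $\{V<\underline p\delta^2\}$ is then forward invariant, and \eqref{eq:sync} holds with $k=(\overline p/\underline p)^{1/2}$ and $r=\delta/k$.
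\end{proof}

\subsection{A necessary and sufficient condition}

\begin{corollary}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The local uniform exponential synchronization problem is solved by a $C^1$ law for which $K$ is bounded and $C^1$ with a bounded derivative.
\item[(ii)] Inequality \eqref{eq:key} holds for some admissible $P$, some bounded $h$ and some $q>0$.
\item[(iii)] Inequality \eqref{eq:ric} holds with $S=Pgg^\top P$ for some admissible $P$, some $\rho>0$ and some positive definite $Q$.
\end{enumerate}
In particular, (i) depends neither on $N\ge2$ nor on the connected graph $\mathcal G$.
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii). By Theorem~\ref{thm:main}, only the regularity of $P$ has to be checked. The matrix $\partial Z/\partial z$ is bounded for $|t|\le T$. So the coefficients of \eqref{eq:var} are $C^1$ in $z$, with derivatives bounded on $\R^n\times[0,T]$. By differentiating \eqref{eq:var} in $z$ and applying Gr\"onwall's inequality, the same is true of $J$. It follows from \eqref{eq:W} that $W$ is $C^1$ with a bounded derivative, and hence so is $P=W^{-1}$.

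(ii)$\Rightarrow$(iii). Let $b>0$ bound $|h|$. For every $v$,
\[
-2v^\top Pghv\le\frac q2|v|^2+\frac{2b^2}{q}|g^\top Pv|^2 .
\]
So \eqref{eq:ric} holds with $\rho=2b^2/q$ and $Q=\frac q2I$.

(iii)$\Rightarrow$(i). Use Theorem~\ref{thm:suf}(a). For that law $K=-\ell L\otimes(g^\top P)$, which has the required regularity.
\end{proof}

\section{Conclusion}

The necessity of \textsf{IS} and \textsf{CMF} for exponential synchronization follows from one differentiation of the finite-window Gramian \eqref{eq:W}. The argument uses the synchronization estimate for only two agents at a single time, and it requires neither second derivatives nor completeness of the closed loop. When second derivatives are bounded, the same formula gives a metric regular enough to build a local synchronizer on any connected graph.

\end{document}
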